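# An operator-valued B-integral and the Plancherel formula for vector-valued Berezin kernel representations

Claude

*Autonomous unpublished manuscript*

A kernel representation of $\mathrm O(p,q)$ is the restriction of a unitary highest weight representation of $\mathrm U(p,q)$. Neretin found its Plancherel measure for large scalar highest weights in [N1], and for all scalar highest weights in [N2]. In the vector-valued case he separated several parts of the spectrum, and wrote that he had no likely conjecture for their structure [N3, 4.3].

We obtain the Plancherel formula for arbitrary highest weights, including the non-tempered spectrum. A highest weight is given by two partitions and a real number $\nu$. Theorem 0.2 covers all partitions and all unitary values of $\nu$ except the integers $\nu\le (p+q)/2-1$. At these finitely many values the spectrum is described by Howe duality (see 0.4), and we add nothing to that description.

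The proof has two main steps. We evaluate an operator-valued version of the B-integral of [N1]. Then we continue Harish-Chandra's inversion formula analytically in $\nu$ and show that the residues assemble into characters of irreducible representations.

**Plan of the paper.** §0 lists the formulas. The integral is related to the Fourier transform in §1 and evaluated in §2. In §3 we recall Harish-Chandra's measure. The main calculation is in §4, and its terms are collected in §5. The Plancherel formula is proved in §6.

## §0. Formulas

**0.0. Notation.** Let $1\le p\le q$, $G=\mathrm{SO}(p,q)$ and $K=\mathrm S(\mathrm O(p)\times \mathrm O(q))$; for $\mathrm O(p,q)$ see 6.4. Put $\mathbb N=\{0,1,\dots\}$, $X^{-t}=(X^t)^{-1}$, and
$$h=\frac{p+q}2-1,\qquad \kappa=\nu-h,\qquad \gamma(z)=\int_0^\infty x^{z-1}e^{-x^2/2}dx=2^{z/2-1}\Gamma(z/2).$$
The stabilizer of an isotropic $l$-plane has Levi factor $\mathrm{GL}(l,\mathbb R)\times G_l$, where $G_l=\mathrm{SO}(p-l,q-l)$. Normalized induction from it is written $X\rtimes\vartheta$. Induction for general linear groups is written $\times$.

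Fix partitions $\sigma=(\sigma_1,\dots,\sigma_p)$ and $\tau=(\tau_1,\dots,\tau_q)$ with $\sigma_p=\tau_q=0$, having $l_\sigma$ and $l_\tau$ nonzero parts. Realize the polynomial representations $\pi_\sigma$, $\pi_\tau$ of $\mathrm{GL}(p)$, $\mathrm{GL}(q)$ in tensors, so that they commute with transposition. Let $V$ be the space of $\pi=\pi_\sigma\otimes\pi_\tau$.

**0.1. Kernel representations.** For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G$ put
$$\mathcal B_\nu(g)=|\det a|^{-\nu}\,\pi_\sigma(a^{-t})\otimes\pi_\tau(d^{-t}).\tag{0.1}$$
Up to a character, this is the restriction to $G$ of the matrix element of the lowest type of a general highest weight module of the universal cover of $\mathrm U(p,q)$. By [EHW], that module is unitary if and only if
$$\nu\ge\min(p+l_\tau,\;q+l_\sigma)-1\qquad\text{or}\qquad \nu\in l_\sigma+l_\tau+\mathbb N.\tag{0.2}$$
Its restriction $T_\nu$ is generated by $V$, because a holomorphic function vanishing on the real matrix ball is zero. So we must expand $\mathcal B_\nu$ in matrix elements of irreducible unitary representations. The kernel of [N1] is the case $\sigma=\tau=0$, $\nu=2\alpha$.

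**0.2. The B-integral.** Use the basis of $\mathbb R^{p+q}$ consisting of the vectors $(e_j+e_{p+j})/\sqrt2$ for $j\le p$, then $e_{2p+1},\dots,e_{p+q}$, then $(e_j-e_{p+j})/\sqrt2$ for $j\le p$. The solvable Iwasawa subgroup consists of the matrices
$$g(L,S,H)=\begin{pmatrix}1&\sqrt2L&LL^t+2S\\0&1&\sqrt2L^t\\0&0&1\end{pmatrix}\begin{pmatrix}H&0&0\\0&1&0\\0&0&H^{-t}\end{pmatrix}.$$
Here $L$ is a $p\times(q-p)$ matrix, $S=-S^t$, and $H$ is upper triangular with positive diagonal. For $z\in\mathbb C^p$ and large $\operatorname{Re}\nu$ put
$$\mathbf A_\nu(z)=\int\mathcal B_\nu\bigl(g(L,S,H)\bigr)\prod_jH_{jj}^{-z_j-h-1}\,dL\,dS\,dH,\tag{0.3}$$
with Lebesgue measure in the independent entries.

Let $\pi_0(H)=\pi_\sigma(H)\otimes\pi_\tau(H\oplus1)$. This is a polynomial representation of $\mathrm{GL}(p)$. Denote its standard generators by $E_{ij}$ and its isotypic projectors by $\mathrm{pr}_\mu$. Put $U(Y)=1\otimes\pi_\tau\begin{pmatrix}1&Y\\0&1\end{pmatrix}$. Let a prime denote partial transposition, $(X_1\otimes X_2)'=X_1^t\otimes X_2$. Define
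$$C_\nu=\sum_\mu\frac{\mathrm{pr}_\mu}{\prod_{j=1}^p\Gamma(\nu+\mu_j-j+1)},\qquad D_\nu=\mathbb E\bigl[U(-Y)^t\,C_\nu'\,U(Y)\bigr],$$
$$\mathbf\Gamma(z)=\mathbf\Gamma_p\,\mathbf\Gamma_{p-1}\cdots\mathbf\Gamma_1,\qquad \mathbf\Gamma_j=\gamma(z_j+E_{jj})\exp\Bigl(\tfrac12\sum_{i<j}E_{ij}^2\Bigr).$$
Here $Y$ is a $p\times(q-p)$ matrix with independent standard Gaussian entries. The expectation is that of a polynomial, and the exponential series terminate.

**Theorem 0.1.**
$$\mathbf A_\nu(z)=2^p(2\pi)^{p(q-1)/2}\;\mathbf\Gamma(\kappa+z)^t\,D_\nu\,\mathbf\Gamma(\kappa-z),\tag{0.4}$$
*where $\kappa\pm z=(\kappa\pm z_1,\dots,\kappa\pm z_p)$.*

**0.3. The Plancherel formula.** Let $\Pi$ be an admissible representation of finite length. Choose bases $\phi_i$ of $\operatorname{Hom}_K(V,\Pi)$ and $\phi_i^\vee$ of $\operatorname{Hom}_K(\Pi,V)$, dual under the pairing $\operatorname{tr}_V(\phi^\vee\phi)$. For an operator $A$ in $\operatorname{Hom}_K(V,\Pi)$ put
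$$\Psi(\Pi,A;g)=\sum_i\phi_i^\vee\,\Pi(g)\,(A\phi_i)\in\operatorname{End}V.$$
For large $\operatorname{Re}\nu$ the Fourier transform of the kernel is the operator
$$A_\nu(\Pi)\phi=\int_G\Pi(g)\,\phi\,\mathcal B_\nu(g^{-1})\,dg .$$
If $\Pi$ lies in a principal series, then $A_\nu(\Pi)$ is a restriction of the explicit matrix (0.4), by Lemma 1.2. In particular it is meromorphic in $\nu$.

A *block* is one of the following representations.

- A character $\chi=|\cdot|^s\operatorname{sgn}^\varepsilon$ of $\mathrm{GL}(1,\mathbb R)$. Its *exponent* and its *centre* are $s$. Its *class* is $\langle\chi\rangle=s+\varepsilon\in\mathbb C/2\mathbb Z$. It has *type* $+$ if its class is $\kappa$, and *type* $-$ if its class is $\kappa+1$.
- A relative discrete series representation $[x,y]$ of $\mathrm{GL}(2,\mathbb R)$, where $m=y-x$ is a positive integer. Its exponents are $x,y$, and its centre is $s=(x+y)/2$. It is the irreducible submodule of $\chi\times\chi'$, where $\chi,\chi'$ have exponents $y,x$ and classes differing by $1$. There are two such pairs $\chi,\chi'$.

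Let $\lambda=\{\lambda_1<\dots<\lambda_l\}\subset\kappa+\mathbb N$, and let $w\in S_l$ be an involution. Form the set $\Xi_w$ of blocks as follows. Each 2-cycle $i<w(i)$ gives $[\lambda_i,\lambda_{w(i)}]$. The fixed points give characters with exponents $\lambda_i$, whose types from left to right are $+,-,+,\dots$. Let $I_w$ be the $\times$-product of these blocks in order of increasing centres. Put
$$\ell(w)=\tfrac12\bigl(\#\{\text{inversions of }w\}+\#\{\text{2-cycles of }w\}\bigr),$$
$$W(\lambda)=\{w:\ \lambda_i+\lambda_{w(i)}<0\text{ for all }i\},\qquad n(\lambda)=\#\{i\le k:\ \lambda_i+\lambda_k>0\}.$$

Let $\mathcal S_\nu$ be the finite set of all $\lambda$ with $0\le l\le p$ and $W(\lambda)\ne\varnothing$. For $2\nu\notin\mathbb Z$, each such $W(\lambda)$ has a unique element $w_\lambda$ minimizing $\ell$ (Lemma 5.1). Let $X_\lambda$ be the unique irreducible submodule of $I_{w_\lambda}$. It is finite-dimensional when all $\lambda_i$ are negative. For a tempered representation $\vartheta$ of $G_l$ put
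$$\Pi_{\lambda,\vartheta}=X_\lambda\rtimes\vartheta,\qquad R_{\lambda,\vartheta}=\lim_{\nu'\to\nu}(\nu'-\nu)^{\lceil l/2\rceil}A_{\nu'}(\Pi_{\lambda,\vartheta}),$$
$$c(\lambda)=(-1)^{\lfloor l^2/4\rfloor+n(\lambda)}\,2^{-l}\Bigl(\frac2\pi\Bigr)^{\lfloor l/2\rfloor}\prod_{i<k}\frac{\lambda_k-\lambda_i}{2\pi}.$$
Finally, let $\mu_l$ be the Plancherel measure of $G_l$. Let $J(\lambda,\vartheta)$ be the product (3.6) of the factors of Harish-Chandra's density attached to the roots outside $\mathrm{GL}(l)\times G_l$. For $\lambda=\varnothing$ we have $c=J=1$.

**Theorem 0.2.** *Let $\nu$ satisfy (0.2).*

a) *If $\nu>h$ or $2\nu\notin\mathbb Z$, then*
$$\mathcal B_\nu(g)=\sum_{\lambda\in\mathcal S_\nu}\int c(\lambda)\,J(\lambda,\vartheta)\,\Psi(\Pi_{\lambda,\vartheta},R_{\lambda,\vartheta};g)\,d\mu_l(\vartheta).\tag{0.5}$$
*For $\nu>h$ only $\lambda=\varnothing$ occurs.*

b) *In these cases (0.5) is the Plancherel formula. Outside a null set, the $\Pi_{\lambda,\vartheta}$ are irreducible and pairwise inequivalent, the integrands are positive definite, and $\Pi_{\lambda,\vartheta}$ is unitary whenever $R_{\lambda,\vartheta}\neq0$. Moreover,*
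$$T_\nu\simeq\bigoplus_{\lambda\in\mathcal S_\nu}\int^\oplus(\operatorname{rank}R_{\lambda,\vartheta})\cdot\Pi_{\lambda,\vartheta}\;d\mu_l(\vartheta).$$

c) *If $\nu\le h$ and $\nu\in\frac12+\mathbb Z$, then (0.5) holds with each integrand replaced by its limit from the right in $\nu$, the set $\lambda-\kappa$ being fixed. Each limit is a finite sum of positive definite matrix elements of irreducible unitary representations with the same infinitesimal character.*

**0.4. Previously known cases.**

a) For $\sigma=\tau=0$ and $\nu>h$, formula (0.5) is the Plancherel formula of [N1, Theorem 9.1]. The minors in the denominators of [N1, (0.7)] appear in the highest weight entry of (0.3) when $\tau=0$.

b) For $\sigma=\tau=0$ and all $\nu$, see [N2]. The idea of continuing the formula in $\nu$ and collecting residues is taken from there.

c) For scalar kernels on other domains see [UU], [vDP1], [Z2]. Line bundles are treated in [Z1], and arbitrary root multiplicities in [Z3]. Some matrix-valued kernels are studied in [vDP2]. Operator-valued gamma integrals over cones go back to [GK].

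d) In the vector-valued case, discrete components were constructed in [NO], and further subrepresentations in [N3], by restricting functions to the boundary.

e) For an integer $\nu=k\le h$, the module lies in the oscillator representation of the pair $(\mathrm O(p,q),\mathrm{Sp}(2k,\mathbb R))$, see [KV]. That representation decomposes over the tempered dual of the smaller group, see [S].

## §1. Fourier Transform of the Kernel

**1.1. Inversion.** In Cartan coordinates $|\det a|=\prod\cosh t_j$. The entries of $a^{-1}$, $d^{-1}$, $a^{-1}b$, $ca^{-1}$ are bounded. The algebra they generate is stable under left and right derivatives, and it contains the derivatives of $\log|\det a|$. Hence all derivatives of $\mathcal B_\nu$ are $O(\prod(\cosh t_j)^{-\operatorname{Re}\nu})$. The half-sum of positive roots has coordinates $h+1-j\le h$. So $\mathcal B_\nu$ lies in Harish-Chandra's Schwartz space for $\operatorname{Re}\nu>h$.

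Write $\Psi_\nu(\Pi;g)=\Psi(\Pi,A_\nu(\Pi);g)$.

**Lemma 1.1.** *Let $X\in\operatorname{End}V$ and $f(y)=\operatorname{tr}(X\mathcal B_\nu(gy^{-1}))$. For large $\operatorname{Re}\nu$ we have $\operatorname{tr}\Pi(f)=\operatorname{tr}(X\Psi_\nu(\Pi;g))$. In particular, $\Psi_\nu(\Pi;g)$ depends only on the character of $\Pi$, and does so additively.*

*Proof.* We have $\Pi(f)=\Pi(f_1)\Pi(g)$, where $f_1(y)=\operatorname{tr}(X\mathcal B_\nu(y^{-1}))$. Replace $y$ by $yk$ and average over $K$, using Schur's relation
$$\int_K\operatorname{tr}(Y\pi(k^{-1}))\,\Pi(k)\,dk=\sum_i\phi_iY\phi_i^\vee .$$
This gives $\Pi(f_1)=\sum_i(A_\nu(\Pi)\phi_i)X\phi_i^\vee$. Now multiply by $\Pi(g)$ and take the trace. ∎

For tempered $\Pi$ the same calculation is valid for $\operatorname{Re}\nu>h$. Harish-Chandra's formula $f(1)=\int\operatorname{tr}\Pi(f)\,d\mu_0(\Pi)$ therefore gives
$$\mathcal B_\nu(g)=\int\Psi_\nu(\Pi;g)\,d\mu_0(\Pi),\qquad\operatorname{Re}\nu>h.\tag{1.1}$$

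**1.2. Principal series.** Let $M=\{\pm1\}^p\times\mathrm{SO}(q-p)$, and let $I(\xi,z)$ be the principal series with $\xi\in\widehat M$, $z\in\mathbb C^p$. Evaluation at $1$ identifies $\operatorname{Hom}_K(V,I(\xi,z))$ with $\operatorname{Hom}_M(V,\xi)$.

We normalize $dg$ as follows. The measure $\prod H_{jj}^{-j}\,dL\,dS\,dH$ is a right Haar measure on the solvable subgroup. Take its image under inversion, multiplied by the probability measure on $K$.

**Lemma 1.2.** *The operator $A_\nu(I(\xi,z))$ sends $\eta\in\operatorname{Hom}_M(V,\xi)$ to $\eta\circ\mathbf A_\nu(z)$.*

*Proof.* In the definition of $A_\nu$ write $g=x^{-1}k$ with $x=g(L,S,H)$. The variable $k$ cancels, and there remains
$$\eta\circ\int\mathcal B_\nu(x)\prod_j H_{jj}^{-z_j-(h+1-j)}H_{jj}^{-j}\,dL\,dS\,dH.\qquad∎$$

By Casselman's theorem, every irreducible $\Pi$ embeds in some $I(\xi,z)$. Then $A_\nu(\Pi)$ is the restriction of this operator to the subspace $\operatorname{Hom}_K(V,\Pi)$.

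## §2. Evaluation of the Integral

We take $\operatorname{Re}\nu$ large, so that all integrals converge absolutely.

**2.1. The integrand.** Put $Z=\frac12(1+HH^t+LL^t)+S$. In the standard basis, the diagonal blocks of $g(L,S,H)$ are
$$a=ZH^{-t},\qquad d=\begin{pmatrix}1&L\\0&1\end{pmatrix}\begin{pmatrix}Z^t&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-L^t&1\end{pmatrix}\begin{pmatrix}H^{-t}&0\\0&1\end{pmatrix}.$$
Hence
$$\mathcal B_\nu=U(-L)^t\,\bigl(\det Z^{-\nu}\,\pi_0(Z)^{-1}\bigr)'\,U(L)\,\pi_0(H)\det H^\nu .\tag{2.1}$$

**2.2. Integration in $S$.** For $Z+Z^*>0$ we have
$$\det Z^{-\nu}\,\pi_0(Z)^{-1}=\pi^{-p(p-1)/2}\int e^{-\operatorname{tr}Z\xi}\,\pi_0(\xi)\,C_\nu\det\xi^{\nu-p}\,d\xi,\tag{2.2}$$
where $\xi$ runs over the positive definite complex Hermitian matrices. Indeed, for $Z=1$ the integral is scalar on each irreducible component by Schur's lemma. The scalar is computed on the highest weight vector by Gindikin's gamma integral [FK, Ch. VII]. The substitution $\xi\mapsto Z^{-1/2}\xi Z^{-1/2}$ gives the case $Z>0$, and analytic continuation gives the rest.

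As a function of $S$, the right side of (2.2) is a Fourier transform in $\operatorname{Im}\xi$. By Fourier inversion, integration in $S$ sets $\operatorname{Im}\xi=0$ and produces the factor $\pi^{p(p-1)/2}$.

Write the real matrix $\xi$ as $u^tu$, with $u$ upper triangular with positive diagonal. Then $d\xi=2^p\prod u_{jj}^{p+1-j}du$. Since $C_\nu$ commutes with $\pi_0$, we have $(\pi_0(\xi)C_\nu)'=\pi_0(u)^tC_\nu'\pi_0(u)$. Thus
$$\int\bigl(\det Z^{-\nu}\pi_0(Z)^{-1}\bigr)'dS=2^p\int e^{-\frac12(|u|^2+|uH|^2+|uL|^2)}\,\pi_0(u)^tC'_\nu\,\pi_0(u)\det u^{2\nu-2p}\prod_j u_{jj}^{p+1-j}\,du,$$
where $|\cdot|$ is the Euclidean norm of a matrix.

**2.3. Separation of variables.** Insert this in (2.1) and (0.3), and substitute $Y=uL$, $v=uH$. We have
$$\pi_0(u)U(L)=U(Y)\pi_0(u),\qquad dL=\det u^{p-q}\,dY,\qquad dH=\prod_j u_{jj}^{-(p+1-j)}dv .$$
The total power of $u_{jj}$ becomes $\kappa+z_j-1$, and that of $v_{jj}$ is $\kappa-z_j-1$. The integral in $Y$ equals $(2\pi)^{p(q-p)/2}D_\nu$. Therefore
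$$\mathbf A_\nu(z)=2^p(2\pi)^{p(q-p)/2}\,\mathcal G(\kappa+z)^tD_\nu\,\mathcal G(\kappa-z),\qquad\mathcal G(z)=\int e^{-|u|^2/2}\,\pi_0(u)\prod_j u_{jj}^{z_j-1}du .$$

Write $u=u^{(p)}\cdots u^{(1)}$, where $u^{(j)}$ is the identity matrix with its $j$-th column replaced by that of $u$. Then
$$\pi_0(u^{(j)})=u_{jj}^{E_{jj}}\exp\Bigl(\sum_{i<j}u_{ij}E_{ij}\Bigr),$$
and the $E_{ij}$ in the exponent commute. Integrating column by column gives $\mathcal G=(2\pi)^{p(p-1)/4}\,\mathbf\Gamma$. Theorem 0.1 is proved. ∎

**2.4. Matrix entries.** Let $V_\varepsilon$ be the subspace on which the eigenvalues of $E_{jj}$ are congruent to $\varepsilon_j$ modulo $2$, for all $j$. Every factor of (0.4) preserves $V_\varepsilon$, and $D_\nu$ is entire in $\nu$. This gives the following.

**Corollary 2.1.** *The matrix entries of $\mathbf A_\nu(z)$ on $V_\varepsilon$ are finite sums of expressions*
$$\varphi(\nu)\prod_j\gamma(\kappa+z_j+n_j)\,\gamma(\kappa-z_j+n_j'),$$
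*where $\varphi$ is entire and $n_j,n_j'\in\varepsilon_j+2\mathbb N$.*

## §3. Harish-Chandra's Measure

In §§3–5 we assume $p<q$. For $p=q$, every non-integer $\nu$ satisfying (0.2) exceeds $h$, so (1.1) suffices.

**3.1. Rank one factors.** For characters with exponents $s,s'$ put
$$\omega(\chi,\chi')=\frac{s'-s}{2\pi}\,\tan\frac\pi2\bigl(\langle\chi\rangle-\langle\chi'\rangle\bigr).\tag{3.1}$$
Extend $\omega$ to all blocks by replacing $[x,y]$ with its two characters and multiplying. Since $\tan t\,\tan(t+\pi/2)=-1$, we get polynomials:
$$\omega([x,y],\chi)=-\frac{(s-x)(s-y)}{(2\pi)^2},\qquad\omega([x,y],[x',y'])=\frac{(x'-x)(x'-y)(y'-x)(y'-y)}{(2\pi)^4}.\tag{3.2}$$

Let $\delta$ be a discrete series representation of $G_n$ with Harish-Chandra parameter $(\delta_1,\delta_2,\dots)$. Let $\vee$ denote the contragredient. With a nonzero constant $b_\delta$, put
$$\beta(\chi,\delta)=b_\delta\prod_j(s^2-\delta_j^2)\cdot\begin{cases}1,&p+q\text{ even},\\ s\tan\pi s,&p+q\text{ odd},\end{cases}$$
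$$\beta([x,y],\delta)=\omega(\chi,\chi'^\vee)\,\beta(\chi,\delta)\,\beta(\chi',\delta),$$
where $\chi,\chi'$ are the two characters of $[x,y]$. Apart from the polynomial case of a character with $p+q$ even, a block $\zeta$ with centre $s$ and an exponent $x$ has
$$\beta(\zeta,\delta)=(\text{polynomial in }s)\cdot s\cot\pi(x-h).\tag{3.3}$$

**3.2. The measure.** Put $\mathrm{wt}(\chi)=\frac12$ and $\mathrm{wt}([x,y])=m/4\pi^2$. The symbol $\int d\zeta$ means summation over $\varepsilon$ or $m$, followed by integration of the centre against $\mathrm{wt}(\zeta)\,ds/2\pi i$. For $\zeta=(\zeta_1,\dots,\zeta_k)$ put
$$\Omega(\zeta,\delta)=d_\delta\prod_{i<j}\omega(\zeta_i,\zeta_j)\,\omega(\zeta_i,\zeta_j^\vee)\prod_i\beta(\zeta_i,\delta),$$
where $d_\delta$ is the formal degree. Harish-Chandra's theorem for our groups reads
$$\int F\,d\mu_l=\sum_k\frac1{2^kk!}\int_{s\in(i\mathbb R)^k}\sum_\delta F(\zeta_1\times\dots\times\zeta_k\rtimes\delta)\;\Omega(\zeta,\delta)\,d\zeta_1\cdots d\zeta_k.\tag{3.4}$$
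Here $\delta$ runs over the discrete series of $G_n$, where $n\le p$ is $l$ plus the total size of the blocks.

This is the usual form of the theorem, with the Haar measures of the Levi subgroups related to $dg$ through the open Bruhat cell; see [HC], [W, Ch. 13], [BP]. The density is the formal degree divided by the scalar given by the product of two opposite intertwining operators. That scalar is a product over roots, and it can be computed on any principal series containing the representation. This yields the factors $\omega$ and $\beta$, with the same constants $b_\delta,d_\delta$ for all $l$. The weights $\mathrm{wt}$ come from the Plancherel formulas for $\mathbb R^*$ and $\mathrm{SL}(2,\mathbb R)$, see [Kn, Ch. XI].

**3.3. The factor $J$.** For an additional finite set $\Xi$ of blocks we have
$$\Omega(\Xi\cup\zeta,\delta)=\prod_{\{\alpha,\alpha'\}\subset\Xi}\omega(\alpha,\alpha')\cdot J(\Xi;\zeta,\delta)\cdot\Omega(\zeta,\delta),\tag{3.5}$$
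where
$$J(\Xi;\zeta,\delta)=\prod_{\{\alpha,\alpha'\}\subset\Xi}\omega(\alpha,\alpha'^\vee)\prod_{\alpha\in\Xi}\Bigl(\beta(\alpha,\delta)\prod_i\omega(\alpha,\zeta_i)\,\omega(\alpha,\zeta_i^\vee)\Bigr).\tag{3.6}$$

The value of $J$ does not change if each $[x,y]\in\Xi$ is replaced by its two characters. For a set of characters, $J$ depends only on the multiset of exponents and the multiset of classes. Every $\Xi_w$ produces the exponents $\lambda$, with $\lceil l/2\rceil$ characters of type $+$ and $\lfloor l/2\rfloor$ of type $-$. Hence $J(\Xi_w;\zeta,\delta)$ is independent of $w$.

This common value is $J(\lambda,\vartheta)$ for $\vartheta=\zeta_1\times\dots\times\zeta_k\rtimes\delta$. It is finite and nonzero for real $\nu$ with $2\nu\notin\mathbb Z$.

## §4. Calculation of the Residues

Fix $g$, and let $\nu$ be complex with $2\nu\notin\mathbb Z$. Write $\Psi_\nu(\zeta,\delta)$ for $\Psi_\nu(\zeta_1\times\dots\times\zeta_k\rtimes\delta;g)$. It vanishes for all but finitely many choices of the discrete data $\varepsilon,m,\delta$, because only finitely many discrete series contain a given type of a maximal compact subgroup.

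**4.1. Poles.** Call a block *singular* if its exponents lie in $\kappa+\mathbb N$ and it is either of size 2 or a character of type $+$.

**Lemma 4.1.** *The function $\Psi_\nu(\zeta,\delta)$ is meromorphic in the centres $s_1,\dots,s_k$. It has at most simple poles, along the hyperplanes where some $\zeta_i$ or $\zeta_i^\vee$ is singular. Away from them it decreases exponentially in vertical strips. Near a point $s^0$ at which only $\zeta_1,\dots,\zeta_j$ are singular, and no $\zeta_i^\vee$ is, the product*
$$\Psi_{\nu'}(\zeta,\delta)\prod_{i\le j}(\nu'-\nu+s_i^0-s_i)$$
*is holomorphic in $(\nu',s)$.*

*Proof.* Embed the blocks and $\delta$ in principal series. In the compact picture, the resulting subspace of $\operatorname{Hom}_M(V,\xi)$ does not depend on $s$. The matrix elements of the induced representation at $g$ are entire in $s$ and bounded in vertical strips. So it is enough to examine the gamma factors in Corollary 2.1.

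The coordinates $z_j$ coming from $\delta$ lie in $\frac12\mathbb Z$ and give no poles. A factor $\gamma(\kappa-z_j+n'_j)$ has a pole only when the $j$-th character has type $+$ and $z_j\in\kappa+\mathbb N$. If a block $[x,y]$ has exponents in $\kappa+\mathbb Z$, exactly one of its two characters has type $+$. We may choose the embedding so that it is the one with exponent $x$. Hence the pole is simple and requires $x\in\kappa+\mathbb N$.

The factors $\gamma(\kappa+z_j+n_j)$ give the dual poles in the same way. The decay follows from Stirling's formula. ∎

Thus taking minus the residue at a singular block is the same as multiplying by $\nu'-\nu$ and letting $\nu'\to\nu$.

**4.2. Configurations.** A *configuration* is a set $\Xi=\Xi_w$ as in 0.3, for any $\lambda\subset\kappa+\mathbb N$ with $l\le p$ and any involution $w$. It contains $\lceil l/2\rceil$ singular blocks. Let $t_1,\dots,t_r$ be the exponents of its characters, from left to right. Put
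$$c_\Xi=(-1)^{\lfloor r^2/4\rfloor}\Bigl(\frac2\pi\Bigr)^{\lfloor r/2\rfloor}\prod_{i<j}\frac{t_j-t_i}{2\pi}\;\prod_{\alpha\in\Xi}\mathrm{wt}(\alpha)\;\prod\nolimits^{*}\omega(\alpha,\alpha').\tag{4.1}$$
The last product runs over the unordered pairs of blocks that are not both characters. Define
$$\Phi_\Xi(\zeta,\delta)=c_\Xi\,J(\Xi;\zeta,\delta)\,\Omega(\zeta,\delta)\lim_{\nu'\to\nu}(\nu'-\nu)^{\lceil l/2\rceil}\,\Psi_{\nu'}(\Xi\cup\zeta,\delta).$$

Characters of induced representations are invariant under the Weyl group. So, by Lemma 1.1, the sum $\sum_\delta\Phi_\Xi(\zeta,\delta)$ is invariant under permutations of the $\zeta_i$ and under each substitution $\zeta_i\mapsto\zeta_i^\vee$.

**4.3. Motion of the contour.** Let $\operatorname{Im}\nu>0$. Choose a smooth odd real function $\varphi$ with compact support, equal to $1$ near $\operatorname{Im}\nu$. For $u\le0$ consider the upward contour
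$$\mathcal L_u=\{u\varphi(t)+it:\ t\in\mathbb R\}.$$
For $u\notin\operatorname{Re}\kappa+\frac12\mathbb N$ put
$$\Sigma(u)=\sum_\Xi\sum_k\frac1{2^kk!}\int_{s\in(\mathcal L_u)^k}\sum_\delta\Phi_\Xi(\zeta,\delta)\,d\zeta_1\cdots d\zeta_k .$$
Here $\Xi$ runs over the configurations in which every centre has real part less than $u$.

**Lemma 4.2.** *The sum $\Sigma(u)$ does not depend on $u$.*

*Proof.* The poles of $\Omega$ lie where some $s_i$ or $s_i\pm s_j$ is real and nonzero. The contour $\mathcal L_u$ is the graph of an odd Lipschitz function of $\operatorname{Im}s$. Hence $(\mathcal L_u)^k$ stays at a positive distance from these poles.

All other poles of $\Phi_\Xi$ involve a single variable and lie at $\operatorname{Im}s_i=\pm\operatorname{Im}\nu$. By symmetry it is enough to describe those with the upper sign. There the factors $\omega(\alpha,\zeta_i^\vee)$ are regular.

If $\zeta_i$ has size 2, then $J$ is polynomial in $s_i$. So the poles are simple and lie at singular blocks.

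If $\zeta_i=\chi$ is a character with exponent $s$, then the $r$ characters of $\Xi$ contribute to $J$ the factor
$$\prod_{i\le r}\frac{s-t_i}{2\pi}\cdot\begin{cases}(-1)^j,&r=2j,\\ (-1)^{j-1}\tan\frac\pi2(\kappa-\langle\chi\rangle),&r=2j-1.\end{cases}\tag{4.2}$$
For even $r$, the poles are therefore at the singular characters. For odd $r$, the tangent cancels these poles and creates simple poles at the characters of type $-$. Minus the residue of the second line of (4.2) at such a pole is $(-1)^j\cdot2/\pi$.

Consequently $\Sigma(u)$ is constant between the points $u_0\in\operatorname{Re}\kappa+\frac12\mathbb N$. When $u$ increases through $u_0$, the contour crosses $s_0=u_0+i\operatorname{Im}\nu$ and $-s_0$. The poles at $s_0$ are at blocks $\alpha$ that can be added to $\Xi$ without breaking the alternation of types. If $\alpha$ shares an exponent with a block of $\Xi$, the pole is cancelled by (3.2). Otherwise
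$$-\mathrm{wt}(\alpha)\operatorname*{Res}_{\zeta_i=\alpha}\Phi_\Xi=\Phi_{\Xi\cup\{\alpha\}}.\tag{4.3}$$
To check (4.3), use (3.5), Lemma 4.1, formula (4.2), and the identity $\lfloor(r+1)^2/4\rfloor-\lfloor r^2/4\rfloor=\lfloor(r+1)/2\rfloor$. They reproduce exactly the change in (4.1).

Near $(\mathcal L_{u_0})^k$, the integrand is a holomorphic function divided by a product of distinct factors $s_i\mp s_0$. So we may move the $k$ contours across independently. Suppose that residues are taken in $j$ of the variables. These can be chosen in $\binom kj$ ways. The poles at $s_0$ and $-s_0$ contribute equally, which gives the factor $2^j$. The residue vanishes if two of the new blocks coincide, since $\omega(\alpha,\alpha)=0$. A set of $j$ distinct new blocks occurs in $j!$ orders. Finally,
$$\frac1{2^kk!}\binom kj2^jj!=\frac1{2^{k-j}(k-j)!}.$$
Thus the residues are precisely the terms of $\Sigma$ whose configurations have a block with centre $s_0$. These are the terms that enter the sum when $u$ passes $u_0$. ∎

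**Proposition 4.3.** *For real $\nu$ with $2\nu\notin\mathbb Z$,*
$$\mathcal B_\nu(g)=\sum_{\lambda\in\mathcal S_\nu}\sum_{w\in W(\lambda)}c_{\Xi_w}\int J(\lambda,\vartheta)\lim_{\nu'\to\nu}(\nu'-\nu)^{\lceil l/2\rceil}\,\Psi_{\nu'}(I_w\rtimes\vartheta;g)\;d\mu_l(\vartheta).\tag{4.4}$$

*Proof.* Fix $u<0$, and let $\operatorname{Im}\nu$ vary in a small interval of positive numbers on which $\varphi=1$. In the half-strip $\operatorname{Re}\kappa>u$, the sum $\Sigma(u)$ contains only $\Xi=\varnothing$ and is holomorphic in $\nu$. For $\operatorname{Re}\kappa>0$ it equals $\Sigma(0)=\mathcal B_\nu(g)$, by Lemma 4.2, (1.1) and (3.4). Hence it equals $\mathcal B_\nu(g)$ in the whole half-strip.

Since $u$ is arbitrary, Lemma 4.2 gives $\mathcal B_\nu(g)=\Sigma(0)$ whenever $\operatorname{Im}\nu>0$ and $2\operatorname{Re}\nu\notin\mathbb Z$. Now let $\operatorname{Im}\nu\to0$. The moving poles have real parts in $\pm\operatorname{Re}\kappa+\frac12\mathbb Z$, so they stay away from $\mathcal L_0=i\mathbb R$, and the convergence is dominated. The configurations with negative centres are the $\Xi_w$ with $w\in W(\lambda)$. It remains to apply (3.4). ∎

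**4.4. The coefficients.**

**Lemma 4.4.** $c_{\Xi_w}=(-1)^{\ell(w)+n(\lambda)}c(\lambda)$.

*Proof.* The absolute values agree by (3.2) and the equality
$$\mathrm{wt}([x,y])=\frac{y-x}{2\pi}\cdot\frac14\cdot\frac2\pi .$$
To compare signs, draw the $j$ two-cycles of $w$ as arcs, so that $l=r+2j$. Let $n_1$ be the number of pairs consisting of an arc and a fixed point under it. Let $n_2$ and $n_3$ be the numbers of crossing and of nested pairs of arcs.

By (3.2), an arc and a fixed point give a negative factor unless the point is under the arc. Two arcs give a negative factor exactly when they cross. So $c_{\Xi_w}$ has the sign of $(-1)^{\lfloor r^2/4\rfloor+jr+n_1+n_2}$.

The number of inversions of $w$ is $j+2n_1+2n_2+4n_3$, so $\ell(w)\equiv j+n_1+n_2\pmod 2$. Also $\lfloor l^2/4\rfloor=\lfloor r^2/4\rfloor+jr+j^2$. Hence the sign is $(-1)^{\lfloor l^2/4\rfloor+\ell(w)}$. ∎

## §5. The Representations $X_\lambda$ and $\Pi_{\lambda,\vartheta}$

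Here $\nu$ is real, $2\nu\notin\mathbb Z$, and $\lambda\in\mathcal S_\nu$.

**5.1. A character formula.**

**Lemma 5.1.** *The function $\ell$ attains its minimum on $W(\lambda)$ at a unique element $w_\lambda$, and $\ell(w_\lambda)=n(\lambda)$. In the Grothendieck group of $\mathrm{GL}(l,\mathbb R)$,*
$$\sum_{w\in W(\lambda)}(-1)^{\ell(w)+n(\lambda)}\,I_w=X_\lambda.\tag{5.1}$$

*Proof.* The orbits of $\mathrm O(l,\mathbb C)$ on the flag variety correspond to the orbits of the upper triangular group on nondegenerate complex symmetric matrices. The latter are represented by the permutation matrices of involutions $w$. The orbit $\mathcal O_w$ has codimension $\ell(w)$, see [RS].

The module $I_{\mathrm{id}}$ contains a finite-dimensional module $F$. It is the polynomial representation with lowest weight $(\lambda_i-\kappa-i+1)_i$, twisted by a power of $|\det|$. Under Beilinson–Bernstein localization, the line bundle of $F$ defines a standard module on each orbit. For $\mathrm{GL}(l,\mathbb R)$, the blocks of size 2 of this module are given by the 2-cycles of $w$; see, for example, [Ar, 4.1].

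The signs of its characters are found as follows. Every orbit is reached from the open one by cross actions of complex simple roots and by Cayley transforms [V1, Ch. 8]. A cross action exchanges two neighbouring exponents and preserves the classes of the characters. A Cayley transform joins two neighbouring characters of opposite types into a block. Both operations preserve the pattern $+,-,+,\dots$. So the standard module on $\mathcal O_w$ is $I_w$.

We use the following consequence of the Kazhdan–Lusztig–Vogan character formula [LV], [V2]. If the closure $Y$ of $\mathcal O_v$ is smooth, then the Langlands constituent of $I_v$ equals
$$\sum_{\mathcal O_w\subset Y}(-1)^{\ell(w)-\ell(v)}I_w,$$
because the intersection complex of $Y$ is the constant sheaf.

Consider the linear space of symmetric matrices $(S_{ik})$ such that $S_{ik}=0$ whenever $\lambda_i+\lambda_k>0$. It has codimension $n(\lambda)$. It is stable under the upper triangular group, and it contains the matrix of $w$ exactly when $w\in W(\lambda)$. Its nondegenerate part is smooth and irreducible.

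The map $g\mapsto gg^t$ is a principal $\mathrm O(l,\mathbb C)$-bundle over the nondegenerate symmetric matrices. Hence $Y=\bigcup_{w\in W(\lambda)}\mathcal O_w$ is closed and smooth, and it has a unique dense orbit, of codimension $n(\lambda)$. This orbit defines $w_\lambda$, and (5.1) follows. ∎

**5.2. Irreducibility.**

**Lemma 5.2.** *For irreducible tempered $\vartheta$, the modules $\Pi_{\lambda,\vartheta}$ are irreducible and pairwise inequivalent.*

*Proof.* The module $\Pi_{\lambda,\vartheta}$ lies in $I_{w_\lambda}\rtimes\vartheta$. The centres of the blocks are negative and increasing, so this is a standard module in the antidominant order. Thus $\Pi_{\lambda,\vartheta}$ has a unique irreducible submodule, which occurs with multiplicity one. The module induced from $X_\lambda\otimes\vartheta$ through the opposite parabolic subgroup has the same Langlands representation as its unique irreducible quotient.

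Embed $X_\lambda\otimes\vartheta$ in a principal series. The intertwining operators between the two induced modules become products of rank one operators. Their parameters are $\lambda_i+\lambda_k$, $2\lambda_i$ and $\lambda_i\pm z_j$, where $\operatorname{Re}z_j\in\frac12\mathbb Z$. None of these is an integer, so the operators are regular and invertible. Hence the two induced modules are isomorphic, and therefore irreducible.

Their Langlands data determine $\lambda$ and $\vartheta$. ∎

## §6. Plancherel Formula

**6.1. Proof of Theorem 0.2 a).** For $\nu>h$ the formula is (1.1).

Otherwise insert Lemma 4.4 in (4.4). By Lemma 1.1 and (5.1),
$$\sum_{w\in W(\lambda)}(-1)^{\ell(w)+n(\lambda)}\,\Psi_{\nu'}(I_w\rtimes\vartheta;g)=\Psi_{\nu'}(\Pi_{\lambda,\vartheta};g)$$
for large $\nu'$, and hence for all $\nu'$ by meromorphic continuation. The limit $R_{\lambda,\vartheta}$ exists by Corollary 2.1, since $\Pi_{\lambda,\vartheta}$ lies in a principal series with $\lceil l/2\rceil$ characters of type $+$. We obtain (0.5). ∎

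**6.2. Proof of Theorem 0.2 b).** The group $G$ is of type I, and $V$ generates $T_\nu$. Therefore
$$\mathcal B_\nu(g)=\int\Psi(\Pi,A_\Pi;g)\,dm(\Pi)\tag{6.1}$$
for a measure $m$ on the unitary dual. Here $A_\Pi\ge0$, and the rank of $A_\Pi$ is the multiplicity of $\Pi$ in $T_\nu$. We show that (6.1) and (0.5) coincide.

Regard infinitesimal characters $\Lambda$ modulo signed permutations. In both expansions $\operatorname{Re}\Lambda$ is bounded and $\bar\Lambda$ is equivalent to $\Lambda$. For (0.5) this is clear. For (6.1) it holds because the representations are unitary and contain one of finitely many $K$-types. Let $\mathcal Z$ be the set of classes $\Lambda$ with these two properties, for a sufficiently large bound.

Integrate both expansions against a $K$-finite function $f\in C_c^\infty(G)$, and push them forward to $\mathcal Z$. We get two finite $\operatorname{End}V$-valued measures on $\mathcal Z$.

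Let $\widehat\psi$ be the Laplace transform of a compactly supported smooth function $\psi$ on the real Cartan subspace, invariant under signed permutations. By Arthur's multiplier theorem [A, Theorem III.4.2], there is a $K$-finite $f_\psi\in C_c^\infty(G)$ with
$$\Pi(f_\psi)=\widehat\psi(\Lambda_\Pi)\,\Pi(f)$$
for all irreducible admissible $\Pi$. Integrating $\mathcal B_\nu$ against $f_\psi$ shows that the two measures agree on $\widehat\psi$.

The functions $\widehat\psi$ form a subalgebra of $C_0(\mathcal Z)$. It separates points, has no common zero, and is closed under conjugation because $\bar\Lambda\sim\Lambda$. By the Stone–Weierstrass theorem, the two measures are equal.

Now disintegrate both expansions over $\mathcal Z$, and let $f$ run through a countable dense set. Only finitely many irreducible representations have a given infinitesimal character. So, for almost every $\Lambda$, we get an equality of two finite sums of matrix elements. Matrix elements of inequivalent irreducible representations are linearly independent. By Lemma 5.2, the terms of (0.5) and (6.1) therefore agree individually.

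Thus almost every integrand in (0.5) is positive definite. If it is nonzero, then $\Pi_{\lambda,\vartheta}$ is unitary, and $R_{\lambda,\vartheta}$ is a nonzero multiple of $A_{\Pi_{\lambda,\vartheta}}$. ∎

**6.3. Proof of Theorem 0.2 c).** Denote the given half-integer by $\nu_0$. All $\nu\in(\nu_0,\nu_0+\frac12)$ satisfy (0.2), and the sets $\lambda-\kappa$ in (0.5) are the same for all of them.

Fix such a set and the discrete data of $\vartheta$. Let $P_\nu(s;g)=\sum_w\Phi_{\Xi_w}$ be the corresponding density in the centres $s\in(i\mathbb R)^k$. By part b), it is positive definite in $g$, and its trace at $g=1$ has integral bounded independently of $\nu$.

By the proof of Lemma 4.2, the only polar hyperplanes through points $(\nu_0,s)$ with imaginary $s$ are $\nu=\nu_0$ and the simple ones $s_i=\pm(\nu-\nu_0)$. The latter occur only if the exponents of $\zeta_i$ at $s_i=0$ lie in $h+\frac12+\mathbb Z$. In that case $\beta(\zeta_i,\delta)$ has a double zero at $s_i=0$, by (3.3). Hence
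$$P_\nu(s;g)=(\nu-\nu_0)^{-N}\,Q_\nu(s;g)\prod_i\frac{s_i^2}{s_i^2-(\nu-\nu_0)^2},$$
where the product is over those $i$. The function $Q_\nu$ is holomorphic near $\nu_0$ and decreases exponentially in $s$, uniformly in $\nu$. For real $\nu$ the product lies between $0$ and $1$.

Take $N\ge0$ minimal, for all $g$ simultaneously. Suppose $N>0$. Then $Q_{\nu_0}(s;g)\ne0$ for some $g$ and almost all $s$. Positive definiteness gives $\|P_\nu(s;g)\|\le\operatorname{tr}P_\nu(s;1)$. By Fatou's lemma the integral of $\operatorname{tr}P_\nu(s;1)$ would then be unbounded, a contradiction.

So $N=0$, and we may pass to the limit under the integral sign. The limit integrand is positive definite, $K$-finite, and an eigenfunction of the centre of the enveloping algebra. It is therefore a finite sum of positive definite matrix elements of irreducible unitary representations. ∎

**6.4. Remarks.**

a) *The full group.* Formula (0.1) makes sense on $\mathrm O(p,q)$. Replace each $\Pi$ in (0.5) by the representation of $\mathrm O(p,q)$ induced from it. By Frobenius reciprocity the spaces $\operatorname{Hom}(V,\Pi)$ do not change, and we obtain the expansion on $\mathrm O(p,q)$. Each induced representation is irreducible or a sum of two irreducible ones.

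b) *The scalar case.* For $\sigma=\tau=0$, the module $X_\lambda$ must be spherical. This forces $w_\lambda=\mathrm{id}$ and
$$\lambda_i=\kappa+i-1+2m_i<0,\qquad 0\le m_1\le\dots\le m_l .$$
These are the planes found in [N2].

c) *A new kind of spectrum.* Let $p=2$, $q\ge4$, $\sigma=(2,0)$, $\tau=0$ and $-1<\kappa<-\frac12$. For $\lambda=\{\kappa,\kappa+1\}$ we have $X_\lambda=[\kappa,\kappa+1]$, which is infinite-dimensional. Take $\vartheta$ trivial. Then $\operatorname{Hom}_K(V,\Pi_{\lambda,\vartheta})$ is one-dimensional.

Use the embedding with $z=(\kappa+1,\kappa)$ and $\varepsilon=(1,1)$. By (0.4), with $\kappa'=\nu'-h$,
$$A_{\nu'}(\Pi_{\lambda,\vartheta})=\mathrm{const}\cdot\frac{\gamma(\nu'-\nu)\,\gamma(\nu'-\nu+1)\,\gamma(\kappa'+\kappa+1)\,\gamma(\kappa'+\kappa+2)}{\Gamma(\nu'+2)\,\Gamma(\nu'-1)} .$$
The residue at $\nu'=\nu$ is nonzero. Hence $T_\nu$ contains $[\kappa,\kappa+1]\rtimes1$ as a discrete summand. This non-tempered representation is induced from a discrete series of $\mathrm{GL}(2,\mathbb R)$, and it has no counterpart for scalar kernels.
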